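\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Genus one $3$-manifolds and scalar curvature]{Genus one $3$-manifolds and positive scalar curvature: a proof with one minimal disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that a contractible genus one $3$-manifold, such as the Whitehead manifold, carries no complete metric of non-negative scalar curvature. The proof applies the stability inequality once, on a single compact minimal disc. It takes no limit of minimal surfaces.
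\end{abstract}

\maketitle

\section{Introduction}

The scalar curvature $R$ of a Riemannian manifold is the trace of its Ricci tensor. Whether an open $3$-manifold has a complete metric with $R>0$ depends on more than its homotopy type. The paraboloid gives such a metric on $\mathbb{R}^3$, but there are many other contractible open $3$-manifolds.

The first of them was found by Whitehead \cite{Wh}. It is an increasing union of solid tori $N_0\subset N_1\subset\cdots$ in which the core of $N_k$ and a meridian of $N_{k+1}$ form a Whitehead link. If one only asks that every meridian disc of $N_{k+1}$ meet the core of $N_k$, one obtains the genus one $3$-manifolds (see \cite{Mc} and Definition \ref{G}). Wang \cite{W} proved the following three statements.

\begin{theorem}\label{A}
There is no complete metric with $R>0$ on the Whitehead manifold.
\end{theorem}

\begin{theorem}\label{B}
There is no complete metric with $R>0$ on any contractible genus one $3$-manifold.
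\end{theorem}

\begin{corollary}\label{C}
There is no complete metric with $R\geq 0$ on any contractible genus one $3$-manifold.
\end{corollary}

Chodosh, Lai and Xu \cite{CLX} later showed that a complete contractible $3$-manifold with $R>0$ and bounded geometry is $\mathbb{R}^3$, and a recent preprint of You and Zhang \cite{YZ} removes the assumption of bounded geometry. Both works produce an exhaustion by domains bounded by spheres or tori, and then appeal to Wang's results. The purpose of this article is to give a simpler proof of the three statements above.

\subsection{A topological property of meridian discs}
Let $M=\bigcup_k N_k$ be a contractible genus one $3$-manifold. For $j<k$, every meridian disc of $N_k$ has a \emph{connected} piece $P\subset N_j$ which crosses $N_0$ at least $2^{n(j)}$ times, where $n(j)\to\infty$ (Theorem \ref{area}).

This is a form of Wang's Property $P$, and the arguments with innermost circles and intersection numbers come from \cite[Sections 2--4]{W}. We apply them to one pair of solid tori at a time, so that the multiplicativity of the geometric index is not needed.

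\subsection{The effect of positive scalar curvature on compact minimal surfaces}
Wang discovered that $\int_\Sigma R\leq 4\pi$ for a complete non-compact stable minimal surface $\Sigma$ when $R>0$. (His function $\kappa$ is $R/2$.) Our main observation is that the same bound holds on each connected piece $P$ of a \emph{compact} stable surface, as soon as the boundary is far enough away (Theorem \ref{CV}). How far depends only on a compact subset of $M$ containing $P$. It does not depend on the area or the intrinsic diameter of $P$.

We prove this by testing stability with a function of the intrinsic distance to $P$. Test functions of a distance go back to Pogorelov \cite{Po} and Gromov--Lawson \cite[Section 8]{GL}; see also \cite{CM02,Ca,Re}. Ours is concave only within distance one of $P$, where $R$ absorbs the error. A similar use of strict positivity on a fixed compact set appears in the soap bubble argument of Chodosh and Li \cite{CL}.

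\subsection{Idea of the proof}
Fix $j$, take $k$ large, and span a meridian of $N_k$ by a least area disc. For its piece $P$, the two facts above give
$$c\,2^{n(j)}\leq \int_P R\leq 4\pi,$$
with $c>0$ independent of $j$. This is absurd for large $j$.

\subsection{Comparison with earlier proofs}
The opposition between many crossings and bounded total scalar curvature is Wang's idea. In \cite{W} it is exploited on the leaves of a minimal lamination, obtained as a limit of discs. The lamination may have infinitely many leaves, and much of the work goes into controlling them.

The shortest earlier argument that we know is Chodosh's sketch for the Whitehead manifold \cite[Section 10.1]{Ch}, which works with a complete limit surface. It needs curvature estimates and compactness for stable surfaces, the survival of a meridian in the limit, the monotonicity formula, and Wang's inequality. In \cite{W}, that inequality rests on the structure of complete stable surfaces, a positive Jacobi function, Fischer-Colbrie's completeness theorem and the Cohn-Vossen inequality.

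None of these tools is used here. From minimal surface theory we take only the Meeks--Yau disc and the second variation formula. We also use the classical Fiala--Hartman inequality, a consequence of the Gauss--Bonnet formula whose proof we include. As in \cite{W}, Corollary \ref{C} is deduced with Kazdan's deformation theorem.

\subsection{Organization of the paper}
Section 2 collects the facts that we need about solid tori. Section 3 treats meridian discs, and Section 4 treats stable minimal surfaces. The two are combined in Section 5. Appendix A proves the Fiala--Hartman inequality.

\section{Background}

\subsection{Genus one $3$-manifolds}
We work in the smooth category. A circle on a torus is \emph{essential} if it is not null-homotopic in that torus. Let $N\cong D^2\times S^1$ be a solid torus, with core $\{0\}\times S^1$. A \emph{meridian} of $N$ is an essential embedded circle on $\partial N$ which is null-homotopic in $N$. A \emph{meridian disc} is a properly embedded disc in $N$ bounded by a meridian.

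Let $N'\subset \Int N$ be another solid torus. The \emph{geometric index} $I(N',N)$ is the least number of points in which a meridian disc of $N$ meets the core of $N'$. The \emph{winding number} $w(N',N)$ is the absolute value of the algebraic intersection number of such a disc with this core. Thus $w(N',N)=1$ exactly when $\pi_1(N')\to\pi_1(N)$ is an isomorphism.

\begin{definition}\label{G}
A $3$-manifold $M$ has \emph{genus one} if it is a union of solid tori $\{N_k\}_{k\geq0}$ with $N_k\subset\Int N_{k+1}$ and $I(N_k,N_{k+1})\neq 0$ for all $k$. We then write
$$n(j):=\#\{\,i<j : w(N_i,N_{i+1})\neq 1\,\}.$$
\end{definition}

The Whitehead manifold is contractible and has genus one, with $I=2$ and $w=0$ at every step. So Theorem \ref{A} is a special case of Theorem \ref{B}.

\subsection{Nested solid tori}
We use two classical facts (see \cite{Ha}). The first is that every embedded sphere in a solid torus bounds a ball. The second is the loop theorem: if $T$ is a boundary component of a $3$-manifold $W$ and $\pi_1(T)\to\pi_1(W)$ is not injective, then some properly embedded disc in $W$ has as its boundary a non-contractible circle of $T$.

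\begin{remark}\label{ball}
Every closed ball $B\subset\Int N$ is disjoint from some meridian disc of $N$. Indeed, an ambient isotopy shrinks $B$ into the complement of a given meridian disc, and we apply its inverse to that disc.
\end{remark}

\begin{lemma}\label{inj}
Suppose that $I(N',N)\neq0$, and let $W:=N\setminus\Int N'$. Then no essential circle on $\partial N$ or on $\partial N'$ is null-homotopic in $W$.
\end{lemma}

\begin{proof}
Otherwise the loop theorem gives a properly embedded disc $E\subset W$ with essential boundary. If $\partial E\subset\partial N$, then $E$ is a meridian disc of $N$ which misses $N'$, contrary to $I(N',N)\ne0$.

If $\partial E\subset\partial N'$, then a regular neighborhood $B\subset\Int N$ of $N'\cup E$ is bounded by a sphere. The other side of this sphere contains $\partial N$, so $B$ is a ball. By Remark \ref{ball}, some meridian disc of $N$ again misses $N'$.
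\end{proof}

\section{Embedded discs in genus one $3$-manifolds}

\begin{definition}
A \emph{punctured meridian disc} of a solid torus $N$ is a compact connected planar surface $Q$ embedded in $N$, with $Q\cap\partial N=\partial Q$, such that exactly one circle of $\partial Q$ is essential.
\end{definition}

That circle is a meridian of $N$, since the other ones can be capped by discs in $\partial N$.

\begin{lemma}\label{double}
Suppose that $I(N',N)\neq 0$. Let $Q$ be a punctured meridian disc of $N$ transverse to $\partial N'$. Then at least one component of $Q\cap N'$ is a punctured meridian disc of $N'$. If $w(N',N)\neq1$, there are at least two such components.
\end{lemma}

\begin{proof}
Let $\gamma$ be the essential circle of $\partial Q$, and view $Q$ as a subset of an abstract disc $D$ with $\partial D=\gamma$. The circles of $Q\cap\partial N'$ cut $Q$ into pieces. Each piece either is a component of $Q\cap N'$ or lies in $W=N\setminus\Int N'$. As a subset of $D$, a piece has one outer boundary circle and possibly some inner ones. Inessential circles can be capped in $\partial W$, so Lemma \ref{inj} gives:
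\begin{itemize}
\item[$(\ast)$] a piece in $W$ whose outer circle is essential has an essential inner circle.
\end{itemize}
Note that every essential inner circle lies on $\partial N'$.

Let $c$ be an essential circle of $Q\cap\partial N'$, and let $D_c\subset D$ be the closed disc that it bounds. Choose an innermost essential circle $c'\subset D_c$. The piece with outer circle $c'$ has no essential inner circle, so it lies in $N'$ by $(\ast)$. Hence $D_c$ contains a piece which is a punctured meridian disc of $N'$, and $c'$ is a meridian of $N'$. Disjoint essential circles on a torus are parallel, so $c$ is a meridian of $N'$ too.

Now let $Z\subset W$ be the piece with outer circle $\gamma$. By $(\ast)$ it has $m\geq1$ essential inner circles. They bound disjoint discs in $D$, so we obtain $m$ distinct punctured meridian discs of $N'$.

If $m=1$, cap the essential inner circle of $Z$ by a meridian disc of $N'$, and the other inner circles by discs in $\partial W$. The result is a singular disc in $N$, bounded by the meridian $\gamma$, whose intersection number with the core of $N'$ is $\pm1$. Hence $w(N',N)=1$.
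\end{proof}

\begin{theorem}\label{area}
Let $M=\bigcup_k N_k$ be a genus one $3$-manifold with a Riemannian metric. There is a constant $a>0$ with the following property. For all $j<k$, every meridian disc $\Omega$ of $N_k$ contains a compact connected subsurface $P\subset N_j$ with
$$\Area(P\cap N_0)\geq 2^{n(j)}a.$$
\end{theorem}

\begin{proof}
Identify $N_0$ with $D^2\times S^1$, where $D^2$ is the unit disc. Let $p:N_0\to D^2$ be the projection and put $\lambda:=\max\|dp\|$.

By Sard's theorem, we may shrink $N_0,\dots,N_{k-1}$ slightly along disjoint collars, so that their boundaries become transverse to $\Omega$. This changes no geometric index or winding number. We arrange that $N_0$ becomes $D_s^2\times S^1$, where $D^2_s$ has radius $s>1/2$. It suffices to find $P$ for these smaller solid tori.

Starting from $\Omega$ and applying Lemma \ref{double} $k-j$ times, we find a punctured meridian disc $P\subset\Omega$ of $N_j$. We continue through the remaining $j$ levels, now applying the lemma to every surface obtained. This gives $2^{n(j)}$ disjoint punctured meridian discs of $N_0$ inside $P$.

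The boundary of each of them is homologous in $\partial N_0$ to a meridian, so $p$ maps each of them onto $D^2_s$ with degree $\pm1$. Each therefore has area at least $a:=\pi/(4\lambda^2)$.
\end{proof}

\section{Stable minimal surfaces}

\subsection{Three classical facts}
The first fact provides the disc.

\begin{theorem}[Meeks--Yau \cite{MY}; see also {\cite[Theorem 6.28]{CM11}}]\label{MY}
Let $N$ be a compact Riemannian $3$-manifold with strictly convex boundary. Let $\gamma\subset\partial N$ be a smooth embedded circle which is null-homotopic in $N$. Then $\gamma$ bounds a smooth properly embedded disc of least area among discs in $N$ with boundary $\gamma$.
\end{theorem}

The second is the stability inequality in the form of Schoen and Yau \cite{SY}. Let $\Sigma$ be a two-sided stable minimal surface in a $3$-manifold, with unit normal $\mathbf n$, second fundamental form $A$ and Gauss curvature $K$. The Gauss equation reads $\mathrm{Ric}(\mathbf n,\mathbf n)+|A|^2=\frac12R-K+\frac12|A|^2$. So the second variation formula gives
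\begin{equation}\label{stab}
\frac12\int_\Sigma R\,u^2\leq\int_\Sigma\big(|\nabla u|^2+Ku^2\big)
\end{equation}
for every Lipschitz function $u$ with compact support in $\Int\Sigma$.

The third is intrinsic and needs no assumption on the curvature.

\begin{lemma}[Fiala \cite{Fi}, Hartman \cite{Har}]\label{FH}
Let $\Omega$ be a compact connected Riemannian surface with non-empty boundary. Let $P\subset\Int\Omega$ be a compact connected subsurface with smooth boundary, and put $r:=d_\Omega(\cdot,P)$. Let $\psi$ be a smooth non-increasing function on $[0,\infty)$, equal to $1$ near $0$, with compact support in $[0,d_\Omega(P,\partial\Omega))$. Then
\begin{equation}\label{fiala}
\int_\Omega\big(K\psi(r)+\psi''(r)\big)\leq2\pi.
\end{equation}
\end{lemma}

This is the familiar inequality $L'(t)\leq2\pi-\int_{\{r\leq t\}}K$ for the length $L(t)$ of $\{r=t\}$, integrated against $-\psi'$. The constant is $2\pi$ because $\{r\leq t\}$ is connected, and so has Euler characteristic at most one. Appendix A gives a proof which accounts for the cut locus.

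\subsection{The total scalar curvature of a connected piece}

\begin{theorem}\label{CV}
Let $(M,g)$ be a complete $3$-manifold with $R>0$. Every compact set $X\subset M$ has a relatively compact open neighborhood $U$ with the following property. Let $\Omega\subset M$ be a compact connected two-sided surface with non-empty boundary. Assume that $\partial\Omega\cap U=\emptyset$ and that $\Omega\cap U$ is stable minimal. Then
$$\int_PR\leq4\pi$$
for every compact connected subsurface $P\subset\Omega\cap X$ with smooth boundary.
\end{theorem}

\begin{proof}
Choose $\epsilon\in(0,1]$ so that $R\geq4\epsilon$ within distance $1$ of $X$. Choose a smooth function $h\geq0$ with compact support in $(0,\infty)$ such that
$$\int_0^\infty h=1,\qquad h'\leq\epsilon/2\ \text{ on }[0,1],\qquad h'\leq0\ \text{ on }[1,\infty).$$
(Let $h$ rise to a small positive value on $[0,1]$, stay constant for as long as necessary, and then drop to zero.) Put $\varphi(t):=\int_t^\infty h$. This function is non-increasing, equals $1$ near $0$, and has compact support in some interval $[0,\rho)$. Since $\varphi\geq1/2$ on $[0,1]$, we have
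\begin{equation}\label{phi}
\varphi''\geq-\epsilon\varphi\ \text{ on }[0,1],\qquad\varphi''\geq0\ \text{ on }[1,\infty).
\end{equation}
Let $U$ be the open $\rho$-neighborhood of $X$. It is relatively compact because $g$ is complete.

Given $\Omega$ and $P$, let $r:=d_\Omega(\cdot,P)$ for the metric induced by $g$. Then $r\geq d_M(\cdot,X)$. Hence $r\geq\rho$ on $\partial\Omega$, and $\varphi(r)$ has compact support in $\Omega\cap U$. We apply \eqref{stab} with $u=\varphi(r)$, and then \eqref{fiala} with $\psi=\varphi^2$. Omitting the argument $r$, we get
$$\frac12\int_\Omega R\varphi^2\leq\int_\Omega\big((\varphi')^2+K\varphi^2\big)\leq2\pi+\int_\Omega\big((\varphi')^2-(\varphi^2)''\big)\leq2\pi-2\int_\Omega\varphi\varphi''.$$
That is,
$$\int_\Omega\varphi\,(R\varphi+4\varphi'')\leq4\pi.$$
The integrand equals $R$ on $P$. It is non-negative everywhere, by \eqref{phi} and the choice of $\epsilon$.
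\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M=\bigcup_kN_k$ be a genus one $3$-manifold with a complete metric $g$ such that $R>0$. Fix $j$. Let $U$ be given by Theorem \ref{CV} for $X=N_j$, and choose $k>j$ with $\overline U\subset\Int N_k$.

Change $g$ in a collar of $\partial N_k$ disjoint from $\overline U$, so that $\partial N_k$ becomes strictly convex. For instance, use $dt^2+e^{-2t}g|_{\partial N_k}$ near the boundary, where $t$ is the inward collar coordinate. Theorem \ref{MY} gives a meridian disc $\Omega$ of $N_k$ which has least area for the new metric. It is two-sided, and $\Omega\cap U$ is stable minimal for $g$.

We now return to the metric $g$. Let $P\subset\Omega\cap N_j$ be given by Theorem \ref{area}. By Theorem \ref{CV},
$$2^{n(j)}\,a\,\min_{N_0}R\leq\int_PR\leq4\pi.$$
Since $a$ does not depend on $j$, the sequence $n(j)$ is bounded. So $\pi_1(N_i)\to\pi_1(N_{i+1})$ is an isomorphism for all large $i$, and
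$$\pi_1(M)=\varinjlim\pi_1(N_i)\cong\mathbb{Z}.$$
In particular, $M$ is not contractible.
\end{proof}

\begin{remark}
The proof shows that every genus one $3$-manifold with a complete metric of positive scalar curvature has infinite cyclic fundamental group. The product of a paraboloid and a circle is such a manifold.
\end{remark}

For the corollary we use Kazdan's theorem \cite{Ka}: if a $3$-manifold has a complete metric with $R\geq0$ which is not Ricci-flat, then it has a complete metric with $R>0$.

\begin{proof}[Proof of Corollary \ref{C}]
Suppose that $g$ is a complete metric with $R\geq0$ on a contractible genus one $3$-manifold $M$. By Kazdan's theorem and Theorem \ref{B}, $g$ is Ricci-flat. In dimension three this means that $g$ is flat, so $M$ is isometric to $\mathbb{R}^3$.

Then $N_0$ lies in a closed ball, which in turn lies in some $\Int N_k$. By Remark \ref{ball}, some meridian disc of $N_k$ misses $N_0$. This contradicts Theorem \ref{area} with $j=0$.
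\end{proof}

\section*{Appendix A}

We prove Lemma \ref{FH} by smoothing $r$. We use the standard properties of the distance function on $\{0<r<d_\Omega(P,\partial\Omega)\}$ (see \cite{MM}). In local coordinates it is the sum of a concave function and a smooth one. It is smooth, with $|\nabla r|=1$, off the cut locus, which is a closed null set. The shortest geodesic from $P$ to a point off the cut locus avoids the cut locus.

\begin{proof}[Proof of Lemma \ref{FH}]
Put $\eta:=-\psi'\geq0$, extended by zero to $\mathbb{R}$, so that $\int\eta=1$. Choose $\delta,b>0$ with $\operatorname{supp}\eta\subset[2\delta,b]$ and $b+\delta<d_\Omega(P,\partial\Omega)$. Let $Y:=\{\delta\leq r\leq b+\delta\}$. Mollifying $r$ in charts and using a partition of unity, we obtain smooth functions $f=f_i$ on $\Omega$ such that:
\begin{enumerate}
\item $\delta_i:=\sup|f_i-r|$ is less than $\delta$ and tends to $0$;
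\item $|\nabla f_i|\leq C$ and $\nabla^2f_i\leq C$ on $Y$, with $C$ independent of $i$;
\item $f_i\to r$ in $C^2$ near each point of $Y$ off the cut locus.
\end{enumerate}
By (1), $\eta(f)$ is supported in the interior of $Y$.

For $t\geq2\delta$, let $P_t$ be the component of $\{f\leq t\}$ containing $P$. If $t\leq b$ is a regular value, then $P_t$ is a compact connected surface in $\Int\Omega$ with non-empty boundary. With $\nu:=\nabla f/|\nabla f|$, the Gauss--Bonnet formula gives
$$\int_{P_t}K+\int_{\partial P_t}\frac{\Delta f-\nabla^2f(\nu,\nu)}{|\nabla f|}=2\pi\chi(P_t)\leq2\pi.$$
Let $E$ be the set of non-critical points of $f$ in the closed set $\{x: 2\delta\leq f(x)\leq b,\ x\in P_{f(x)}\}$. Then $E\cap\{f=t\}=\partial P_t$ for $t$ as above. Put $e:=\nabla^2f(\nu,\nu)$ on $E$ and $e:=\Delta f$ elsewhere. We multiply the last inequality by $\eta(t)$ and integrate in $t$. The coarea formula and the identity $\int_\Omega\eta(f)\Delta f=\int_\Omega\psi''(f)|\nabla f|^2$ give
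$$\int\eta(t)\Big(\int_{P_t}K\Big)dt+\int_\Omega\psi''(f)|\nabla f|^2\leq2\pi+\int_Y\eta(f)\,e.$$

Now let $i\to\infty$. The sublevel sets of $r$ are connected, so
$$\{r\leq t-\delta_i\}\subset P_t\subset\{r\leq t+\delta_i\}.$$
By dominated convergence and Fubini's theorem, the left side tends to $\int_\Omega(K\psi(r)+\psi''(r))$. By (2), the functions $\eta(f)e$ are uniformly bounded above. By Fatou's lemma, it remains to show that they tend to $0$ at each point $x\in Y$ off the cut locus.

This is clear from (3) if $\eta(r(x))=0$. Otherwise $2\delta<r(x)<b$. Let $\sigma$ be the shortest geodesic from $P$ to $x$, and let $i$ be large. On the part of $\sigma$ where $r\leq\delta$, we have $f<2\delta<f(x)$. Along the rest of $\sigma$, the derivative of $f$ is positive by (3). Hence $\sigma\subset\{f\leq f(x)\}$ and $x\in E$. Therefore $e(x)\to\nabla^2r(\nabla r,\nabla r)$, which is zero because $|\nabla r|=1$ near $x$.
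\end{proof}

\end{document}
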